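\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:chow}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\hT{\widehat{\mathbb{T}}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\calG{\mathcal{G}}
\def\calV{\mathcal{V}}
\def\tI{\widetilde{I}}
\def\tJ{\widetilde{J}}
\def\tbI{\widetilde{\mathbf{I}}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\one{\mathbf{1}}
\newcommand{\Lrn}{\overline{\mathcal{L}}^r_n}
\newcommand{\YG}{\overline{Y}_{\calG}}

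\title[A short proof of the Chow equivalence]{A short proof of the Chow equivalence for wonderful compactifications of product arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clader, Damiolini, Li, and Ramadas proved that every wonderful compactification of a product arrangement is Chow-equivalent to the toric variety of its nested set fan. We derive this theorem from homotopy invariance and the localization sequence, without computing either Chow ring. We also give a direct proof that the moduli space of rational curves with cyclic action is such a compactification, and so recover the presentation of its Chow ring.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\Lrn$ of rational curves with cyclic action, introduced in \cite{CDHLR}, is not toric for $r>2$, yet it has the Chow ring of a toric variety. Clader, Damiolini, Li, and Ramadas \cite{CDLR} explained this by identifying $\Lrn$ with a wonderful compactification, in the sense of De Concini--Procesi \cite{DCP} and Li \cite{Li}, and by proving the following general result.

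\begin{introA}[See Section~\ref{sec:wc} for the definitions]
For any building set $\calG$ of a product of essential hyperplane arrangements, the wonderful compactification $\YG$ is the closure of the arrangement complement in the toric variety $X_{\Sigma_\calG}$ of the nested set fan, and restriction is a ring isomorphism
\[A^*(X_{\Sigma_\calG})\xrightarrow{\ \sim\ }A^*(\YG).\]
\end{introA}

The existing approaches all require substantial information about the two rings. For one projective space, Feichtner and Yuzvinsky \cite{FY} compare the toric presentation with the one found in \cite{DCP}. For products, the proof in \cite{CDLR} uses results on stellar subdivisions \cite{FY,FM} and tropical compactifications \cite{Tevelev} to reduce to a theorem of Gross \cite{Gross}, which rests in turn on tropical intersection theory and Totaro's duality theorem for linear varieties. Schock's generalization \cite{Schock} uses Poincar\'e duality for the fan. Most recently, Gallardo, Gonz\'alez-Anaya, and Gonz\'alez \cite{GGG} have presented the Chow rings of a much larger class of wonderful compactifications, by an induction based on Keel's blow-up formula.

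The purpose of this paper is to give a proof that needs none of these tools. Write $X$ for the toric variety and $Z$ for the closure in it of the arrangement complement. The torus translates of the linear space defining the arrangement extend to a vector bundle $\calV$ on $X$, and deleting the coordinate hyperplanes from its fibers leaves the product of $Z$ with a torus $\hT$:
\[X\longleftarrow\calV^\circ\cong Z\times\hT\longrightarrow Z.\]
Each arrow is a vector bundle with the kernels of some fiberwise nonzero linear functions removed, and every such map is a Chow equivalence (Lemma~\ref{lem:delete}). To identify $Z$ with $\YG$, we simply write down a morphism in each direction.

The geometry in this diagram is known. It goes back to Kapranov's visible contours \cite{Kapranov}, and it was used by Hacking \cite[Lemma 3.11]{Hacking} and Hacking--Keel--Tevelev \cite[Section 4.2]{HKT} to prove that the torus multiplication map is smooth. The bundle $\calV$ is a version of the tautological subbundle of Berget--Eur--Spink--Tseng \cite{BEST}, and we trivialize it using the adapted bases of \cite{DCP}. What appears to be new is the observation that the diagram already implies the Chow equivalence.

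We then show in Theorem~\ref{thm:moduli} that $\Lrn$ is a wonderful compactification. Where \cite{CDLR} uses a Cartesian square of moduli spaces and wall-crossing for Hassett spaces, we map $\Lrn$ to the toric variety by cross-ratios, which matches the boundary strata at the same time. The boundary divisors $D_{\tI}$ are indexed by decorated subsets $\tI=(I,\fa)$ of $[n]$ (see Section~\ref{subsec:background}), and we recover the second main result of \cite{CDLR}.

\begin{introB}
The ring $A^*(\Lrn)$ is the quotient of the polynomial ring over $\Z$ on the classes $D_{\tI}$ by the following relations:
\begin{itemize}
\item $D_{\tI}D_{\tJ}=0$ whenever $\tI$ and $\tJ$ are incomparable;
\item for each $i\in[n]$, the sum $\sum_{\tI:\ i\in I,\ \fa(i)=a}D_{\tI}$ is independent of $a\in\Z_r$.
\end{itemize}
\end{introB}

\subsection*{Plan of the paper}
Section~\ref{sec:wc} proves Theorem~\ref{thm:main}. Apart from textbook material, it uses only the construction of $\YG$, recalled in Theorem~\ref{thm:Li}. Section~\ref{sec:moduli} treats the moduli space, and Section~\ref{sec:chow} deduces Theorem~\ref{thm:chow}.

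\section{Wonderful compactifications}\label{sec:wc}

Varieties are irreducible and defined over $\C$, and Chow groups have integer coefficients. We set $[n]=\{1,\dots,n\}$ and $\Z_r=\Z/r\Z$.

\subsection{Product arrangements and building sets}

For each $i\in[n]$, let $\calA_i$ be an arrangement of distinct hyperplanes in $\P^{k_i}$, where $k_i\geq1$, defined by linear forms $f_e$ indexed by a finite set $E_i$. We assume that $\calA_i$ is {\bf essential}: its hyperplanes have no common point. The forms then embed $\C^{k_i+1}$ as a subspace $L_i\subseteq\C^{E_i}$. Put
\[E=\bigsqcup_i E_i,\qquad L=\bigoplus_i L_i\subseteq\C^E,\qquad Y=\prod_i\P(L_i)\subseteq\prod_i\P(\C^{E_i}),\]
so that $f_e\in L^\vee$ is the $e$th coordinate. The {\bf product arrangement} consists of the divisors $H_e=\{f_e=0\}\subseteq Y$, and $Y^\circ$ denotes its complement. Let $\hT=(\C^*)^E$, and let $\T=\hT/(\C^*)^n$ be the dense torus of $\prod_i\P(\C^{E_i})$. Then
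\[Y^\circ=\{[t]\in\T\mid t\in L\}.\]

A subset $F\subseteq E$ is a {\bf flat} if $H_F=\bigcap_{e\in F}H_e$ is nonempty and lies in no $H_e$ with $e\notin F$. Write $\langle F\rangle\subseteq L^\vee$ for the span of $\{f_e\}_{e\in F}$. A flat $F$ contains none of the sets $E_i$, and it contains every $e$ with $f_e\in\langle F\rangle$.

\begin{definition}
Let $\calG$ be a set of nonempty flats. The {\bf factors} of a flat $F$ are the maximal members $G_1,\dots,G_m$ of $\calG$ contained in $F$. One calls $\calG$ a {\bf building set} if, for every $F$, the $H_{G_j}$ meet transversally in $H_F$; that is,
\begin{equation}\label{eq:sum}
\langle F\rangle=\langle G_1\rangle\oplus\cdots\oplus\langle G_m\rangle.
\end{equation}
A subset $S\subseteq\calG$ is {\bf nested} if every set of pairwise incomparable members of $S$ is the set of factors of a flat.
\end{definition}

These are \cite[Definitions 2.2 and 2.3]{Li}, phrased in terms of flats. In \cite{CDLR} the empty intersection is also adjoined to $\calG$. We omit it, since it contributes only a trivial blow-up and a zero vector.

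By \eqref{eq:sum}, a building set contains all singletons, so every flat is the disjoint union of its factors. This gives the property of nested sets that we will use:
\begin{equation}\label{eq:union}
\begin{gathered}
\text{if $S'$ is a subset of a nested set, then $\textstyle\bigcup S'$ is a flat,}\\
\text{and its factors are the maximal members of $S'$.}
\end{gathered}
\end{equation}

Fix a building set $\calG$. The {\bf wonderful compactification} $\beta\colon\YG\to Y$ is obtained by blowing up the transforms of the $H_G$, for $G\in\calG$, in order of increasing dimension. Let $D_G\subseteq\YG$ be the prime divisor arising from $H_G$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3, Proposition 2.13]{Li}}]\label{thm:Li}
The variety $\YG$ is smooth, and it is the blow-up of $Y$ along the product of the ideals of the $H_G$. The complement of $Y^\circ$ in $\YG$ is the union of the $D_G$, and a set of these divisors has a common point exactly when it is indexed by a nested set.
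\end{theorem}

The centers preceding $H_G$ miss its generic point, so the order of a function along $D_G$ is its multiplicity along $H_G$. Hence
\begin{equation}\label{eq:pullback}
\beta^*H_e=\sum_{G\ni e}D_G.
\end{equation}

\subsection{The nested set fan}

The cocharacter lattice of $\T$ is $N=\prod_i\Z^{E_i}/\Z\one_{E_i}$, where $\one_F$ denotes the indicator vector of $F$. Let $v_G\in N$ be the image of $\one_G$.

\begin{definition}
The {\bf nested set fan} $\Sigma_\calG$ consists of the cones $\sigma_S=\operatorname{Cone}\{v_G\mid G\in S\}$, for $S$ nested.
\end{definition}

For a nested set $S$ and $e\in E$, write $S(e)=\{G\in S\mid e\in G\}$. The following facts underlie the coordinate charts of \cite{DCP}; we include their proofs.

\begin{lemma}\label{lem:nested}
Let $S$ be nested.
\begin{enumerate}
\item[(a)] Every $G\in\calG$ has an element $e_G$ with $S(e_G)=\{G'\in S\mid G'\supseteq G\}$. In particular, $S(e)\supseteq S(e_G)$ for all $e\in G$.
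\item[(b)] There is a basis $\{f_b\}_{b\in B}$ of $L^\vee$, with $B\subseteq E$, such that each expansion $f_e=\sum_{b\in B}c_{eb}f_b$ has the following property: $S(b)\supseteq S(e)$ whenever $c_{eb}\neq0$, with equality for at least one such $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S'$ consist of the members of $S$ not containing $G$. If $G$ were contained in the flat $\bigcup S'$, it would lie in one of its factors, and these belong to $S'$ by \eqref{eq:union}. So we can choose $e_G\in G\setminus\bigcup S'$.

(b) List $S$ as $G_1,\dots,G_m$ in order of nondecreasing size, and put $F_j=G_1\cup\cdots\cup G_j$. By successively extending bases, choose $B$ so that $B\cap F_j$ indexes a basis of $\langle F_j\rangle$ for each $j$. Since $G_j$ is a factor of $F_j$, and $F_j$ is the union of its factors, \eqref{eq:sum} shows that $B\cap G_j$ indexes a basis of $\langle G_j\rangle$. Thus $e\in G_j$ and $c_{eb}\ne0$ imply $b\in G_j$, which is the asserted inclusion. Finally, $F=\bigcup\,(S\setminus S(e))$ is a flat not containing $e$, so $f_e\notin\langle F\rangle$. Hence $c_{eb}\neq0$ for some $b\notin F$, and this $b$ satisfies $S(b)\subseteq S(e)$.
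\end{proof}

Given $S$, choose for each $i$ an element $o_i\in E_i$ outside the flat $\bigcup S$, and define characters of $\T$ by $\tau_e=t_e/t_{o_i}$ for $e\in E_i$. For $G\in S$, the pairing of $\tau_e$ with $v_G$ is $1$ if $e\in G$ and $0$ otherwise.

\begin{lemma}\label{lem:fan}
The cones $\sigma_S$ form a unimodular fan, and distinct nested sets give distinct cones.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nested}(a), the matrix pairing $\tau_{e_G}$ with $v_{G'}$, for $G,G'\in S$, is unitriangular. So $\{v_G\}_{G\in S}$ is part of a basis of $N$. It remains to see that a point $\sum_{G\in S}a_Gv_G$ with all $a_G>0$ determines $S$. The vector $w=\sum a_G\one_G\in\R^E$ is its unique lift with minimum $0$ on each $E_i$. The factors of the support of $w$ are the maximal members $G$ of $S$, and for these $a_G=\min_{e\in G}w_e$ by Lemma~\ref{lem:nested}(a). Subtract these terms and repeat.
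\end{proof}

Thus $X=X_{\Sigma_\calG}$ is a smooth toric variety. Let $U_S\subseteq X$ be the affine chart of $\sigma_S$, and let $O_S$ be the closed orbit in $U_S$. Each $\tau_e$ is regular on $U_S$, and
\begin{equation}\label{eq:regular}
\tau_e/\tau_{e'}\text{ is regular on $U_S$ if $S(e)\supseteq S(e')$, and is a unit if $S(e)=S(e')$.}
\end{equation}
We will map both $\YG$ and $\Lrn$ to $X$ by means of the next lemma.

\begin{lemma}\label{lem:extend}
Let $W\to Y$ be a morphism of varieties that is an isomorphism over $Y^\circ$, and let $w\in W$. Suppose there are a nested set $S$ and functions $s_G\in\mathcal{O}_{W,w}$ vanishing at $w$, for $G\in S$, such that the pullback of each $H_e$ has local equation $\prod_{G\in S(e)}s_G$. Then the rational map $W\dashrightarrow X$ given by $Y^\circ\subseteq\T$ is regular at $w$ and sends $w$ into $O_S$.
\end{lemma}

\begin{proof}
For $e,e'\in E_i$, the function $t_e/t_{e'}$ has divisor $H_e-H_{e'}$ on $Y$. These ratios generate the character lattice, so every character $\chi^m$ pulls back to a unit at $w$ times $\prod_{G\in S}s_G^{m(v_G)}$. For $m\in\sigma_S^\vee$, this is regular at $w$, and it is nonzero there exactly when $m\in\sigma_S^\perp$.
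\end{proof}

\subsection{The Chow equivalence}

We can now state the main theorem precisely.

\begin{theorem}\label{thm:main}
Let $\calA_1,\dots,\calA_n$ be essential hyperplane arrangements in $\P^{k_1},\dots,\P^{k_n}$, and let $\calG$ be any building set of their product arrangement. The inclusion $Y^\circ\subseteq\T$ extends to an isomorphism from $\YG$ onto the closure of $Y^\circ$ in $X_{\Sigma_\calG}$. The resulting embedding $\iota$ induces an isomorphism of graded rings
\[\iota^*\colon A^*(X_{\Sigma_\calG})\xrightarrow{\ \sim\ }A^*(\YG).\]
\end{theorem}

The proof uses two more lemmas. The first contains all of the intersection theory.

\begin{lemma}\label{lem:delete}
Let $V\to M$ be a vector bundle on a smooth variety, and let $\lambda_1,\dots,\lambda_m$ be regular functions on $V$ that restrict to nonzero linear forms on every fiber. Let $V^\circ\subseteq V$ be the locus where no $\lambda_j$ vanishes. Then the pullback $A^*(M)\to A^*(V^\circ)$ is an isomorphism.
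\end{lemma}

\begin{proof}
Pullback to a vector bundle is an isomorphism on Chow groups \cite[Theorem 3.3(a)]{Fulton}. This applies to $V$ and to the subbundles $V_j=\{\lambda_j=0\}$. In view of the exact sequence \cite[Proposition 1.8]{Fulton}
\[\bigoplus_jA_*(V_j)\longrightarrow A_*(V)\longrightarrow A_*(V^\circ)\longrightarrow0,\]
it suffices to show that the first arrow is zero. The group $A_*(V_j)$ is generated by the classes of $V_j|_W$ for subvarieties $W\subseteq M$, and $V_j|_W$ is the divisor of the function $\lambda_j$ on the variety $V|_W$.
\end{proof}

The second lemma supplies the bundle. Let $\calV\subseteq X\times\C^E$ be the closure of
\[\{([t],u)\in\T\times\C^E\mid tu\in L\},\]
where $tu$ is the coordinatewise product. The condition does not depend on the representative $t$, because $L=\bigoplus L_i$.

\begin{lemma}\label{lem:bundle}
The variety $\calV$ is a vector subbundle of $X\times\C^E$, and each coordinate $u_e$ restricts to a nonzero linear form on every fiber of $\calV$.
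\end{lemma}

\begin{proof}
Fix $S$, and take $B$ as in Lemma~\ref{lem:nested}(b). Using the representative $(\tau_e)_{e\in E}$ of $[t]$, the condition $tu\in L$ reads
\begin{equation}\label{eq:graph}
u_e=\sum_{b\in B}c_{eb}\,\frac{\tau_b}{\tau_e}\,u_b\qquad\text{for all }e\in E\setminus B.
\end{equation}
By \eqref{eq:regular}, all coefficients are regular on $U_S$, and in each equation at least one is a unit. So \eqref{eq:graph} defines a subbundle of $U_S\times\C^E$, with fiber coordinates $(u_b)_{b\in B}$, on no fiber of which any $u_e$ vanishes identically. This subbundle is the closure of its restriction to $\T$, so it is $\calV|_{U_S}$.
\end{proof}

\begin{example}
For three points in $\P^1$, we may take $L=\{t_0+t_1+t_2=0\}$. Then $X$ is $\P^2$ minus the three coordinate points, and the fiber of $\calV$ over $[t_0:t_1:t_2]$ is the plane $t_0u_0+t_1u_1+t_2u_2=0$. The missing points are exactly those over which this would be a coordinate plane.
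\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\iota\colon Z\hookrightarrow X$ be the closure of $Y^\circ$, and put $\calV^\circ=\calV\cap(X\times\hT)$. The automorphism $(x,u)\mapsto([u]\cdot x,u)$ of $X\times\hT$ carries $\calV^\circ|_\T$ onto $Y^\circ\times\hT$. Taking closures, we obtain an isomorphism
\begin{equation}\label{eq:key}
\calV^\circ\xrightarrow{\ \sim\ }Z\times\hT.
\end{equation}
In particular, $Z$ is smooth. Let $\pi\colon\calV^\circ\to X$ be the bundle projection, and let $q\colon\calV^\circ\to Z$ be the first component of \eqref{eq:key}. Lemma~\ref{lem:delete}, applied to $\calV\to X$ and to $Z\times\C^E\to Z$, shows that $\pi^*$ and $q^*$ are isomorphisms. The map $s\colon Z\to\calV^\circ$ given by $s(z)=(z,\one_E)$ satisfies $q\circ s=\mathrm{id}$ and $\pi\circ s=\iota$. Therefore
\[\iota^*=s^*\pi^*=(q^*)^{-1}\pi^*\]
is an isomorphism.

It remains to identify $Z$ with $\YG$. At any point $w\in\YG$, the set $S=\{G\mid w\in D_G\}$ is nested, and by \eqref{eq:pullback}, local equations $s_G$ of the $D_G$ satisfy the hypothesis of Lemma~\ref{lem:extend}. So the identity of $Y^\circ$ extends to a morphism $\YG\to Z$.

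In the other direction, the identity of $Y^\circ$ extends to a morphism $Z\to Y$, given on $Z\cap U_S$ by the homogeneous coordinates $\tau_e$ (recall that $\tau_{o_i}=1$). For $G\in\calG$, the ideal of $H_G$ pulls back there to $(\tau_e\mid e\in G)$. By Lemma~\ref{lem:nested}(a) and \eqref{eq:regular}, this ideal is generated by the single nonzero function $\tau_{e_G}$. The universal property of the blow-up in Theorem~\ref{thm:Li} now gives a morphism $Z\to\YG$. The two morphisms are the identity on the dense open set $Y^\circ$, so they are mutually inverse.
\end{proof}

\begin{remark}\label{rem:strata}
If $X'\subseteq X$ is the closure of a torus orbit, then \eqref{eq:key} restricts to an isomorphism of schemes $\calV^\circ|_{X'}\cong(Z\cap X')\times\hT$. Hence the scheme $\iota^{-1}(X')$ is smooth and irreducible, and the preimage of the orbit is dense in it.
\end{remark}

\begin{remark}
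Lemma~\ref{lem:delete} also holds for Grothendieck groups of coherent sheaves. Indeed, homotopy invariance and localization still apply, and if $\mathcal{F}$ is a sheaf on $V$ pulled back from $M$, then $\mathcal{F}|_{V_j}$ is the cokernel of the injection $\lambda_j\colon\mathcal{F}\to\mathcal{F}$ and so has class zero. The same proof therefore gives $K(X_{\Sigma_\calG})\cong K(\YG)$. For one projective space and the maximal building set, this is due to Larson--Li--Payne--Proudfoot \cite{LLPP}; see \cite{GP} for the analogue in algebraic cobordism.
\end{remark}

\section{The moduli space of curves with cyclic action}\label{sec:moduli}

Fix $r\geq2$, $n\geq0$, and a primitive $r$th root of unity $\zeta$. As in \cite{CDLR}, we write $\Lrn$ for the component of the moduli space associated to $\zeta$.

\subsection{Background on \texorpdfstring{$\Lrn$}{the moduli space}}\label{subsec:background}

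A {\bf stable $(r,n)$-curve} is a nodal curve consisting of a central $\P^1$ with a chain of $\ell\geq0$ projective lines, the $k$th {\bf spoke}, attached at $\zeta^k$ for each $k\in\Z_r$. It carries an automorphism $\sigma$ of order $r$, acting on the central component as multiplication by $\zeta$, and the following smooth marked points:
\begin{itemize}
\item $x^-=0$ and $x^+=\infty$ on the central component;
\item $y^k=\sigma^k(y^0)$, where $y^0$ lies on the outermost component of the $0$th spoke (and $y^0=1$ if $\ell=0$);
\item $z_i^k=\sigma^k(z_i^0)$ for $i\in[n]$, which avoid the points $y^0,\dots,y^{r-1}$ but may meet each other and $x^\pm$.
\end{itemize}
Every component of a spoke must contain some $z_i^k$. We take from \cite[Theorem 3.5 and Observation 3.6]{CDHLR} that these curves have a smooth projective fine moduli space $\Lrn$, in which the singular curves form a divisor.

\begin{remark}
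The smoothness of $\Lrn$ and the density of the smooth curves are standard deformation theory. Near any of its points, $\Lrn$ is the fixed scheme of the cyclic relabeling action on a smooth Hassett space \cite{Hassett}, so it is smooth. Since $\sigma$ permutes the nodes freely, some invariant tangent vector smooths all of them.
\end{remark}

A {\bf decorated subset} of $[n]$ is a pair $\tI=(I,\fa)$ with $\emptyset\neq I\subseteq[n]$ and $\fa\colon I\to\Z_r$. We write $(I,\fa)\leq(J,\fb)$ if $I\subseteq J$ and $\fa=\fb|_I$. A chain $\tI_1<\cdots<\tI_\ell$ is recorded as $\tbI=(I_1,\dots,I_\ell,\fa)$, with $I_0=\emptyset$. Number the components of the $0$th spoke of a stable $(r,n)$-curve as $C_1,\dots,C_\ell$, starting from the outermost. The {\bf type} of the curve is the chain $\tbI$ for which the points $z_i^k$ on $C_j$ are exactly the $z_i^{\fa(i)}$ with $i\in I_j\setminus I_{j-1}$. The {\bf boundary divisor} $D_{\tI}$ is the closure of the locus of curves whose type is the one-term chain $\tI$.

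We also use stabilization \cite[Chapter X, Section 6]{ACG} in the following form. A family $\calC$ of nodal genus-zero curves with three disjoint sections in its smooth locus admits a morphism $\calC\to\P^1$ that sends the sections to $0,1,\infty$ and that, on each fiber, maps one component isomorphically and contracts the others. We call this the {\bf coordinate} defined by the three sections.

\subsection{The moduli space as a wonderful compactification}

Take $Y=(\P^1)^n$ and $E=[n]\times\Z_r$, with $H_{(i,k)}=\{p_i=\zeta^k\}$. The nonempty flats are the sets
\[F_{\tI}=\{(i,-\fa(i))\mid i\in I\}.\]
Let $\calG$ be the {\bf maximal building set}, consisting of all of them. Each nonempty flat is then its own only factor, so the nested sets are the sets $S_{\tbI}=\{F_{\tI_1},\dots,F_{\tI_\ell}\}$ for chains $\tbI$. Denote the nested set fan by $\Sigma^r_n$.

\begin{theorem}\label{thm:moduli}
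There is an isomorphism $\Lrn\cong\YG\subseteq X_{\Sigma^r_n}$ under which the curves of type $\tbI$ are the points lying in the orbit $O_{S_{\tbI}}$.
\end{theorem}

\begin{proof}
Let $\gamma$ be the coordinate on the universal curve defined by $(x^-,y^0,x^+)$. It is the given coordinate on the central component, and it contracts the $k$th spoke to $\zeta^k$. The functions $p_i=\gamma(z_i^0)$ define a morphism $p\colon\Lrn\to Y$. The preimage of $Y^\circ$ is the locus of smooth curves, and $p$ is an isomorphism over $Y^\circ$, with inverse given by marking the points $\zeta^kp_i$ on $\P^1$. In particular, $\Lrn$ is irreducible. We show that the resulting rational map $\phi\colon\Lrn\dashrightarrow X_{\Sigma^r_n}$ is regular and injective.

Let $\xi\in\Lrn$ have type $\tbI=(I_1,\dots,I_\ell,\fa)$. The divisors $H_e$ through $p(\xi)$ are those indexed by $e(i)=(i,-\fa(i))$ for $i\in I_\ell$, and they have local equations $h_i=\zeta^{\fa(i)}p_i-1$. Abbreviate $z_i=z_i^{\fa(i)}$, so that $h_i=\gamma(z_i)-1$. Near $\xi$, the sections $(y^0,z_i,x^+)$ are disjoint and define a coordinate $\gamma_i$. On smooth fibers $\gamma_i=(\gamma-1)/h_i$, and therefore
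\begin{equation}\label{eq:cross}
h_k/h_i=\gamma_i(z_k)\qquad\text{for }i,k\in I_\ell,
\end{equation}
where the right side is a morphism to $\P^1$ near $\xi$. If $z_i$ lies on the component $C_j$ of the fiber over $\xi$, then $\gamma_i$ maps $C_j$ isomorphically, sends $C_1,\dots,C_{j-1}$ and $y^0$ to $0$, and sends the other components to $\infty$. Thus $h_k/h_i$ is regular and vanishes at $\xi$ if $z_k$ lies farther out than $C_j$. If $z_k\in C_j$, it is a unit whose value at $\xi$ is the position of $z_k$ on $C_j$.

Choose $i_j\in I_j\setminus I_{j-1}$ for each $j$, and put $s_j=h_{i_j}/h_{i_{j+1}}$ for $j<\ell$ and $s_\ell=h_{i_\ell}$. These functions vanish at $\xi$, and
\[h_k=(\text{unit})\cdot s_js_{j+1}\cdots s_\ell\qquad\text{for }k\in I_j\setminus I_{j-1}.\]
This is the hypothesis of Lemma~\ref{lem:extend} for $S=S_{\tbI}$. Hence $\phi$ is regular at $\xi$, and $\phi(\xi)\in O_{S}$. By Theorem~\ref{thm:main}, we obtain a birational morphism $\phi\colon\Lrn\to\YG$ over $Y$.

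Next, we recover $\xi$ from $\phi(\xi)$. The orbit containing $\phi(\xi)$ determines the type, and the image $p(\xi)\in Y$ determines the marked points on the central component. Both $h_k$ and $\tau_{e(k)}$ are local equations for $H_{e(k)}$ at $p(\xi)$, so \eqref{eq:regular} shows that $h_k/h_{i_j}$ is regular on $\YG$ at $\phi(\xi)$ for $k\in I_j\setminus I_{j-1}$. By \eqref{eq:cross}, the values of these functions determine the marked points on $C_j$. This recovers the $0$th spoke, and the others are its translates by $\sigma$.

Thus $\phi$ is a proper, injective, birational morphism to a smooth variety. It is an isomorphism by Zariski's main theorem.
\end{proof}

\section{The Chow ring of \texorpdfstring{$\Lrn$}{the moduli space}}\label{sec:chow}

The Chow ring of a smooth toric variety, complete or not, has the following standard presentation \cite[Corollary 2.3 and Section 5.4]{Brion}. The generators are the invariant prime divisors $X_\rho$, indexed by the rays $\rho$ of the fan. A product of distinct generators is zero if their rays do not span a cone of the fan, and $\sum_\rho m(v_\rho)X_\rho=0$ for each character $m$, where $v_\rho$ is the primitive generator of $\rho$.

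\begin{theorem}\label{thm:chow}
For $r\geq2$ and $n\geq0$, the ring $A^*(\Lrn)$ is the quotient of the polynomial ring over $\Z$ on the classes $D_{\tI}$ by the following relations:
\begin{itemize}
\item $D_{\tI}D_{\tJ}=0$ whenever $\tI$ and $\tJ$ are incomparable;
\item for $i\in[n]$ and $a,b\in\Z_r$,
\[\sum_{\tI:\ i\in I,\ \fa(i)=a}D_{\tI}\;=\sum_{\tI:\ i\in I,\ \fa(i)=b}D_{\tI}.\]
\end{itemize}
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:moduli}, restriction is an isomorphism $A^*(X_{\Sigma^r_n})\cong A^*(\Lrn)$. By Theorem~\ref{thm:moduli} and Remark~\ref{rem:strata}, it takes the invariant divisor indexed by $F_{\tI}$ to $D_{\tI}$, with multiplicity one. A set of decorated subsets fails to be a chain exactly when two of its members are incomparable, so the monomial relations are generated by the first family. The characters $t_{(i,-a)}/t_{(i,-b)}$ generate the character lattice, and their linear relations are the second family.
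\end{proof}

\end{document}
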